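\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\RN}{Reissner-Nordstr\"om}
\newcommand{\MP}{Majumdar-Papapetrou}
\newcommand{\BL}{Brill-Lindquist}

\begin{document}

\title[An Explicit Counter-Example]{An Explicit Counter-Example to a
Penrose Inequality with Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Weinstein and Yamada that the
inequality $m\geq\frac12(R+Q^2/R)$ can fail for time-symmetric
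asymptotically flat Einstein-Maxwell data. No gluing is needed: the
example is a charged \BL\ data set, written in closed form, and two
applications of the second derivative test locate its outermost
horizon.
\end{abstract}

\maketitle

\section{Introduction}

The Positive Mass Theorem~\cite{SY,Witten} states that an
asymptotically flat 3-manifold of nonnegative scalar curvature has
total mass $m\geq0$. The Riemannian Penrose Inequality~\cite{HI,Bray}
improves this to $m\geq R/2$, where $A=4\pi R^2$ is the area of the
outermost horizon, and the Schwarzschild slice attains equality. For
data with total charge $Q$, the \RN\ slice suggests the inequality:
\begin{equation}    \label{eq:Penrose}
    m \geq \frac12\left(R+\frac{Q^2}{R}\right).
\end{equation}
This is true for connected horizons~\cite{Jang,HI}. Weinstein and
Yamada showed that it is false in general.

\begin{theorem}[\cite{WY}] \label{thm:main}
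The Einstein-Maxwell Equations admit a time-symmetric, strongly
asymptotically flat initial data set $(M,g,E,0)$ for which:
\[
    m-\frac12\left(R+\frac{Q^2}{R}\right)<0.
\]
\end{theorem}

Their proof starts from the fact that the \MP\ data with two black
holes violate~\eqref{eq:Penrose} if $A$ is taken to be the limiting
cross-sectional area of the two cylindrical ends. To obtain
asymptotically flat data with a horizon, they glue two copies along
these ends. They then restore the constraints by solving a linear and
a nonlinear elliptic equation, with estimates uniform in the length of
the necks. Finally, they confine the horizon to the necks.

We keep their starting point, but solve no differential equation. The
\MP\ metric is $(1+mV)^2\delta$ with $V$ harmonic, and we replace it
by:
\[
    g=(1+mV+\eps^2V^2)^2\,\delta.
\]
The extra term opens each cylindrical end into an asymptotically flat
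one, and the constraints hold exactly, with $Q^2=m^2-4\eps^2$. These
data are not new: they belong to the family of Brill and
Lindquist~\cite{BL}, which is based on an ansatz of Misner and
Wheeler~\cite{MW}. What has to be proved is an upper bound on the area
of their outermost horizon. Our example has three ends, while that
of~\cite{WY} has two; the theorem and the definitions in~\cite{WY}
allow any finite number.

The outermost horizon of \BL\ data has been located before.
Chru\'sciel and Mazzeo~\cite{CM} did so for small masses, using
curvature estimates for stable minimal surfaces. Dain, Weinstein and
Yamada~\cite{DWY} combined such estimates with the Penrose Inequality,
for uncharged data, to disprove a different inequality conjectured by
Gibbons. Sormani and Stavrov Allen~\cite{SS} allow charge, and also
use the Penrose Inequality. They place the component around each
puncture in a ball whose radius is a large multiple of its area
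radius, whereas we need balls that lie inside the necks. We use none
of these results. Our method instead comes from~\cite[Section~4]{WY},
where a minimal surface is examined at the maximum of various
functions, among them $x^2+y^2-z^2/2$ and the distance to a puncture.
The new point is that the periodic function $x^2+y^2-\cos z$ has a
critical point at every puncture. This offsets the singularities of
$V$, so that one inequality covers the whole manifold.

As in~\cite{WY}, it is the lower bound $R\geq m-\sqrt{m^2-Q^2}$
contained in~\eqref{eq:Penrose} that fails. The upper bound
$R\leq m+\sqrt{m^2-Q^2}$, which Cosmic Censorship predicts, was proved
in~\cite{KWY}.

Section~\ref{sec:prelim} recalls the definitions.
Section~\ref{sec:data} describes the data, and
Section~\ref{sec:outermost} estimates the horizon and proves
Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

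Our conventions are those of~\cite{WY}, with zero magnetic field.

\begin{definition}
A \emph{time-symmetric initial data set} $(M,g,E,0)$ for the
Einstein-Maxwell Equations is a Riemannian 3-manifold $(M,g)$, of
scalar curvature $R_g$, with a vector field $E$ satisfying:
\begin{equation}    \label{eq:constraints}
    R_g=2\abs{E}_g^2, \qquad \div_g E=0.
\end{equation}
It is \emph{strongly asymptotically flat} (SAF) if the complement of a
compact set consists of finitely many ends, each identified with the
exterior of a ball in $\R^3$ in such a way that
$g_{ij}-\delta_{ij}\in C^{2,\alpha}_{-1}$ and
$E\in C^{2,\alpha}_{-2}$.
\end{definition}

We write $h=O_\infty(r^{-\beta})$ if $\D^jh=O(r^{-\beta-j})$ for every
$j\geq0$. Such a function lies in the weighted H\"older space
$C^{2,\alpha}_{-\beta}$. One end is singled out, and the \emph{total
mass} and \emph{total charge} are computed on its coordinate spheres
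$S_r$:
\[
    m=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}
    (g_{ij,j}-g_{jj,i})\,n^i\,dA, \qquad
    Q=\frac1{4\pi}\lim_{r\to\infty}\int_{S_r}E_i\,n^i\,dA.
\]

Compactify each of the other ends by adding a point. Let $\mathcal S$
consist of the smooth, possibly disconnected, surfaces in $M$ which
bound a compact region containing all the added points. One such
surface \emph{encloses} another if its region contains that of the
other.

\begin{definition}
A \emph{horizon} is a member of $\mathcal S$ with zero mean curvature.
It is \emph{outermost} if no other horizon encloses it.
\end{definition}

The only result we quote is the following standard one;
see~\cite[Lemma~4.1]{HI} and~\cite[Section~2]{Bray}. It gives meaning
to $R$ in Theorem~\ref{thm:main}, and the proof in~\cite{WY} relies on
it too.

\begin{theorem} \label{thm:outermost}
A SAF data set with more than one end has a unique outermost horizon.
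Its area is at most that of any surface in $\mathcal S$ enclosing it.
\end{theorem}

From now on, norms, derivatives and curvatures without the subscript
$g$ refer to the Euclidean metric $\delta$.

\section{The Initial Data}
\label{sec:data}

Fix an integer $N\geq2$ and numbers $m$, $\eps$ with
$0<2\eps<m\leq1/4$, and put $Q=\sqrt{m^2-4\eps^2}$. For $k=1,\dots,N$,
let $r_k$ be the distance to $p_k=(0,0,2\pi k)$. On
$M=\R^3\setminus\{p_1,\dots,p_N\}$ define:
\begin{equation}    \label{eq:data}
\begin{gathered}
    V=\frac1N\sum_{k=1}^N\frac1{r_k}, \qquad U=1+mV+\eps^2V^2, \\
    g=U^2\delta, \qquad E=-Q\,U^{-3}\,\nabla V.
\end{gathered}
\end{equation}
The distinguished end is the one where the distance $r$ to the origin
tends to infinity. The next proposition goes back to~\cite{BL}; we
include the verification.

\begin{prop}    \label{prop:data}
$(M,g,E,0)$ is a SAF time-symmetric initial data set with $N+1$ ends,
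total mass $m$, and total charge $Q$.
\end{prop}

\begin{proof}
Since $V$ is harmonic, $\div_gE=U^{-3}\div(U^3E)=0$. Also
$\nabla U=(m+2\eps^2V)\nabla V$ and $\Delta U=2\eps^2\abs{\nabla V}^2$,
so the formula for the scalar curvature of a conformally flat metric
gives:
\begin{align*}
    R_g&=2U^{-4}\bigl(\abs{\nabla U}^2-2U\Delta U\bigr)
    =2U^{-4}\bigl((m+2\eps^2V)^2-4\eps^2U\bigr)\abs{\nabla V}^2\\
    &=2Q^2U^{-4}\abs{\nabla V}^2=2\abs{E}_g^2.
\end{align*}
This proves~\eqref{eq:constraints}. As $r\to\infty$ we have
$V=1/r+O_\infty(r^{-2})$, hence:
\[
    g=\left(1+\frac{2m}{r}+O_\infty(r^{-2})\right)\delta, \qquad
    E=\frac{Q}{r^2}\,\D_r+O_\infty(r^{-3}).
\]
Thus this end is SAF, with mass $m$ and charge $Q$.

Near $p_k$, write points as $p_k+c\,\xi/s^2$, where $s=\abs\xi$ is
large and $c=\eps^2/N^2$. Then $r_k=c/s$, and the functions $1/r_j$,
$j\neq k$, are smooth at $p_k$. In the coordinates $\xi$ we therefore
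have $\eps V=s/\sqrt c+O_\infty(1)$ and $U=s^2/c+O_\infty(s)$. Since
$\delta=c^2s^{-4}\abs{d\xi}^2$, it follows that
$g=\bigl(1+O_\infty(s^{-1})\bigr)\abs{d\xi}^2$. The one-form
$g(E,\cdot)=-Q\,U^{-1}dV$ has components $O_\infty(s^{-2})$. Hence each
puncture is a SAF end as well.
\end{proof}

\section{The Outermost Horizon}
\label{sec:outermost}

We will show that the area radius of the outermost horizon
of~\eqref{eq:data} satisfies:
\begin{equation}    \label{eq:R}
    R\leq\frac{m+6\eps}{\sqrt N}.
\end{equation}
Theorem~\ref{thm:main} follows by taking $N=2$, $m=1/4$ and
$\eps=1/100$. Indeed, then $R\leq0.31/\sqrt2<0.22$, so $m-R>2\eps$, and:
\[
    m-\frac12\left(R+\frac{Q^2}{R}\right)
    =\frac{4\eps^2-(m-R)^2}{2R}<0.
\]

The proof of~\eqref{eq:R} rests on the following form of the second
derivative test.

\begin{lemma}   \label{lemma:max}
Let $S$ be a closed minimal surface in $(M,g)$, let $f$ be a smooth
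function on $\R^3$, and let $q$ be a maximum point of $f|_S$. Suppose
that at $q$ we have $\nabla^2f\leq2\delta$, and $\abs{\nabla f}\leq2r_j$
for $j=1,\dots,N$. Then at $q$:
\[
    (\Delta f-2)\,U\leq4V(m+2\eps^2V).
\]
\end{lemma}

\begin{proof}
Let $n$ be a Euclidean unit normal of $S$, and $H=\div_Sn$ the
Euclidean mean curvature. The mean curvature in $g$ is
$U^{-1}(H+2\,\D_nU/U)$, and it vanishes, so
$\abs H\leq2\abs{\nabla U}/U$. At $q$ the surface Laplacian $\Delta_Sf$
is nonpositive, hence:
\[
    \Delta f=\nabla^2f(n,n)+H\,\D_nf+\Delta_Sf
    \leq2+\frac{2(m+2\eps^2V)}{U}\abs{\nabla V}\abs{\nabla f}.
\]
It remains to note that:
\[
    \abs{\nabla V}\abs{\nabla f}
    \leq\frac1N\sum_{j=1}^N\frac{\abs{\nabla f}}{r_j^2}\leq2V. \qedhere
\]
\end{proof}

Let $\rho=2\eps/N$, and let $B_k=\{r_k\leq\rho\}$. For $k\in\mathbb Z$,
let $Z_k$ be the slab $\abs{z-2\pi k}\leq\pi/2$. These slabs are the
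connected components of $\{\cos z\geq0\}$. If $1\leq k\leq N$, then
$B_k\subset Z_k$, and on $Z_k$ we have $r_j\geq\max(r_k,1)$ for all
$j\neq k$. In particular:
\begin{equation}    \label{eq:V}
    V\leq\frac1{Nr_k}+1 \qquad\text{on $Z_k\cap M$}.
\end{equation}

\begin{prop}    \label{prop:balls}
Every closed connected minimal surface $S$ in $(M,g)$ lies in one of
the balls $B_k$.
\end{prop}

\begin{proof}
First take $f=x^2+y^2-\cos z$. Its Hessian is
$\operatorname{diag}(2,2,\cos z)\leq2\delta$, and $\Delta f\geq3$. Since
$\abs{\sin z}\leq\abs{z-2\pi j}$, we have $\abs{\nabla f}\leq2r_j$
everywhere, for every $j$. At a maximum point $q$ of $f|_S$,
Lemma~\ref{lemma:max} and $2\eps^2\leq m^2$ give:
\[
    U\leq4V(m+2\eps^2V)\leq4mV(1+mV)\leq VU.
\]
Thus $V(q)\geq1$, so $r_k(q)\leq1$ for some $k$, and $q\in Z_k$. Now
$1-\cos z\leq(z-2\pi k)^2$, hence:
\[
    \max_Sf=f(q)\leq r_k(q)^2-1\leq0.
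\]
Therefore $\cos z\geq0$ on $S$, and since $S$ is connected,
$S\subset Z_k$.

Next take $f=r_k^2$. Then $\nabla^2f=2\delta$ and $\Delta f=6$, and on
$Z_k$ we have $\abs{\nabla f}=2r_k\leq2r_j$ for every $j$. At a point of
$S$ where $r_k$ is largest, Lemma~\ref{lemma:max} gives
$U\leq mV+2\eps^2V^2$, that is, $\eps V\geq1$. By~\eqref{eq:V}, at that
point:
\[
    \frac1{Nr_k}\geq\frac1\eps-1\geq\frac1{2\eps}.
\]
Hence $\max_Sr_k\leq\rho$.
\end{proof}

\begin{prop}
The outermost horizon of $(M,g)$ satisfies~\eqref{eq:R}.
\end{prop}

\begin{proof}
The outermost horizon $S$ exists by Proposition~\ref{prop:data} and
Theorem~\ref{thm:outermost}, and it bounds a compact region
$\Omega\subset\R^3$. By Proposition~\ref{prop:balls}, each component of
$S$ lies in $D=B_1\cup\dots\cup B_N$. The set $\R^3\setminus D$ is
connected, unbounded and disjoint from $S$, so it is disjoint from
$\Omega$. Thus $\D D$ encloses $S$.

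On $\D B_k$, inequality~\eqref{eq:V} gives
$V\leq1/(2\eps)+1\leq1/\eps$, hence:
\[
    \rho\,U\leq\rho\left(1+\frac{m}{2\eps}+m+1\right)
    \leq\frac mN+3\rho=\frac{m+6\eps}{N}.
\]
By Theorem~\ref{thm:outermost}, we conclude that:
\[
    4\pi R^2\leq\int_{\D D}U^2\,dA
    \leq4\pi N\left(\frac{m+6\eps}{N}\right)^2.
\]
This is~\eqref{eq:R}, and the proof of Theorem~\ref{thm:main} is
complete.
\end{proof}

\begin{remark}
The mass and charge of~\eqref{eq:data} do not depend on $N$, while
$R\to0$ as $N\to\infty$. The scaling
$(g,E)\mapsto(\lambda^2g,\lambda^{-2}E)$ multiplies $m$, $Q$ and $R$ by
$\lambda$. Hence, for any prescribed $0<Q<m$, there are SAF data sets
with $R$ arbitrarily small. In particular, \eqref{eq:Penrose} remains
false if $1/2$ is replaced by any positive constant.
\end{remark}

\end{document}
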